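# Matching in Two Passes: A 3/4 Barrier, and the Optimality of $2-\sqrt2$ after Greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known two-pass semi-streaming algorithms for maximum matching achieve an approximation ratio of (almost) $2-\sqrt2\approx0.585$. The best known lower bound only excludes ratios above $8/9$. We prove two unconditional lower bounds, both for randomized algorithms on bipartite graphs.

First, no two-pass semi-streaming algorithm beats $3/4$. More generally, no $k$-pass algorithm beats $1-2^{-k}$, for any fixed $k$.

Second, if the first pass only computes a greedy maximal matching, then the optimal ratio is exactly $2-\sqrt2$. This answers a question of Konrad and Naidu [APPROX'21]. It shows that the algorithms of Konrad [MFCS'18] and of Azarmehr, Behnezhad and Roghani [SODA'24] have the best possible second pass.

## 1 Introduction

In the semi-streaming model, the edges of an $n$-vertex graph arrive in an adversarial order and the algorithm has $n\cdot\mathrm{poly}(\log n)$ bits of memory. Greedy finds a $1/2$-approximate maximum matching in one pass, and Assadi, Jiang and Xiang [AJX26a, AJX26b] recently proved that this is optimal. The first open case is therefore two passes.

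A second pass does help [KMM12]. Konrad [Kon18] reached $2-\sqrt2$ in bipartite graphs, and Azarmehr, Behnezhad and Roghani [ABR24] reached it in general graphs. The latter authors asked whether this ratio can be improved or whether an improvement is impossible.

**A gap between algorithms and lower bounds:** After conditional results of Assadi [Ass22] and of Assadi and Sundaresan [AS23], Konrad and Naidu [KN24] ruled out two-pass ratios above $8/9$ unconditionally. We know of no better two-pass bound. Liu, Naidu, Nguyen and Sundaresan [LNNS26] recently showed that a $(1-\epsilon)$-approximation needs $\Omega(\log(1/\epsilon))$ passes.

Both algorithms with ratio $2-\sqrt2$ run greedy in the first pass and augment its matching in the second. Konrad and Naidu [KN21] showed that such algorithms cannot beat $2/3$, and asked whether $2-\sqrt2$ is their true limit.

**Our contribution:** The main theorem applies to all algorithms.

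> **Theorem 1.** Fix $k\ge1$ and $\epsilon>0$. Any randomized $k$-pass algorithm that finds a $(1-2^{-k}+\epsilon)$-approximate maximum matching in bipartite graphs with probability at least $\epsilon$ uses $n^{1+\Omega(1/(\log\log n)^k)}$ bits of memory. In particular, no two-pass semi-streaming algorithm beats $3/4$ by a constant.

The case $k=1$ is the theorem of [AJX26b]. For large $k$, Theorem 1 recovers the order of growth in [LNNS26], in the explicit form that $\log_2(1/\epsilon)$ passes are necessary.

The second theorem settles the question of [KN21].

> **Theorem 2.** Fix $\epsilon>0$. Consider a randomized algorithm that is handed a maximal matching of a bipartite graph and then makes one pass. If it finds a $(2-\sqrt2+\epsilon)$-approximate maximum matching with probability at least $\epsilon$, then it uses $n^{1+\Omega(1/\log\log n)}$ bits of memory. The same holds for two-pass algorithms whose first pass only runs greedy.

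Together with [Kon18, ABR24], this determines the optimal ratio for such algorithms, in both bipartite and general graphs.

**What remains open:** These results do not determine the ratio for unrestricted two-pass algorithms. It lies in $[2-\sqrt2,\,3/4]$, and any improvement on the algorithmic side needs a different first pass. Our bounds concern finding the edges of a matching in a stream. They do not address size estimation or dynamic update time.

**Paper organization:** Section 2 explains the ideas, and Section 3 reduces both theorems to a combinatorial construction. Section 4 proves Theorem 2 as a warm-up. Section 5 proves Theorem 1.

## 2 Technical Overview

We start from the random-walk construction of [AJX26b]. Each vertex performs a randomly delayed walk on $\{0,\dots,K\}$, which the stream reveals one move at a time. Vertices that do not end at $0$ form a cover $C$. At time $t$, the stream contains edges between vertices whose positions sum to at least $K$. For almost all of these edges the two endpoints have mirror-image futures, so one of them lies in $C$. The remaining *special* edges contain a near-perfect matching. They cannot be recognized on arrival, because they depend on an index that is revealed later.

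To survive another pass, one replaces each edge, now called a *slot*, by an independent small hard instance. This kind of nesting is used in [KN24, AKNS24, LNNS26]. The first pass learns almost nothing about the instances in special slots, so the second pass meets them as new.

With $N$ vertices per side, the resulting cover costs $|C|$ plus the cost of an inner cover for *every slot that $C$ misses*. A standard Ruzsa–Szemerédi outer graph has $|C|=2N/3$ and misses $N/3$ slots. Even with an optimal inner instance, this gives $5/6$. We need an outer graph with $|C|\approx N/2$ that misses only $N/2$ slots.

**First challenge: too many uncovered slots.** A one-pass argument only needs uncovered edges to be hard to store, so their number is irrelevant. In a nested construction their number is decisive. A vertex must be offered special slots at many times, since the right time depends on its future, and all but one of these slots must end up covered.

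We achieve this by making special slots tentative. The endpoints start at positions $i$ and $K-i$ and move *in lockstep*. If both gain one unit, they switch to mirror-image motion. The slot is then certain to be covered, and both endpoints are available again. If the lower endpoint reaches $0$ first, the slot is committed. Rules based on the drop from a running maximum are classical in probability [Leh77]. With the right starting distribution, our committed slots form a near-perfect matching, and only half of them avoid $C$.

**Second challenge: realizing the switch.** The time at which lockstep ends depends on moves that are not yet determined when the slot arrives. Guessing the later indices does not work, because partially correct guesses create more uncovered slots. Instead, each hidden index applies an automorphism of the entire binary tree of future moves. One guess then suffices. A wrong guess gives mirror-image futures, and a correct guess gives any prescribed causal coupling.

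## 3 Preliminaries

**Notation:** We write $\mu(G)$ for the maximum matching size and $[T]=\{1,\dots,T\}$. Hidden constants may depend on $k$, $\epsilon$, and parameters chosen from them.

### 3.1 Computational Model

The algorithm sees the edges in the same order in every pass. It has $S$ bits of memory, and computation and random bits are free. From its final memory it outputs vertex-disjoint pairs. Pairs that are not edges are simply ignored, which only strengthens the lower bounds.

### 3.2 Probabilistic Tools

A simple random walk started at $x\in[l,r]$ reaches $r$ before $l$ with probability $(x-l)/(r-l)$. On $\{0,\dots,K\}$, its expected time to reach an endpoint is at most $K^2/4$.

We use Pinsker's inequality in the form $\mathrm{TV}^2\le\mathrm{KL}$. We also use superadditivity: the KL divergence from a product distribution is at least the sum of the divergences of the marginals.

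### 3.3 Labelings and Templates

The first lemma is a variant of the Ruzsa–Szemerédi construction of [FLN+02, GKK12].

**Lemma 3.1.** *Fix a finite alphabet $\Lambda$ with at least two elements, and $\eta\in(0,1)$. For every large $T$ there is a set $\Xi$ of size $T^{O(\log\log T)}$ with the following structure. Each $j\in[T]$ has a labeling $\lambda_j:\Xi\to\Lambda$ and a set $B_j\subseteq\Xi$ with $|B_j|\le\eta|\Xi|$. For each permutation $\rho$ of $\Lambda$ there is a permutation $\Phi_{j,\rho}$ of $\Xi$ such that:*

1. *$\lambda_j(\Phi_{j,\rho}\xi)=\rho(\lambda_j(\xi))$.*
2. *If $i\ne j$ and $\xi\notin B_i$, then $\lambda_i(\Phi_{j,\rho}\xi)=\lambda_i(\xi)$.*
3. *$\Phi_{j,\rho}\xi\ne\xi$, and the pair $(\xi,\Phi_{j,\rho}\xi)$ determines $j$.*

*Proof.* Identify $\Lambda$ with $\mathbb Z_m$ and let $q=\lceil2m/\eta\rceil$. By a Chernoff bound and a union bound, for some $2\le d=O(\log T)$ there are $T$ words in $[q]^d$ that pairwise agree in at most $\eta d/m$ positions. View them as $d$-element sets $A_1,\dots,A_T\subseteq[d]\times[q]$.

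Let $\Xi=\mathbb Z_{md}^{[d]\times[q]}$. Let $\varphi_j(\xi)\in\{0,\dots,md-1\}$ be the sum of the coordinates of $\xi$ in $A_j$, modulo $md$. Define
$$\lambda_j(\xi)=\lfloor\varphi_j(\xi)/d\rfloor,\qquad B_j=\{\xi:\varphi_j(\xi)\bmod d\ge(1-\eta)d\}.$$
Since $\varphi_j$ is uniformly distributed, $|B_j|\le\eta|\Xi|$.

Set $\Phi_{j,\rho}\xi=\xi+s\mathbf 1_{A_j}$, where $s\in[m]$ is congruent to $\rho(\lambda_j(\xi))-\lambda_j(\xi)$ modulo $m$. This adds $sd$ to $\varphi_j$. It therefore translates each label class $x$ onto the class $\rho(x)$, so it is a permutation satisfying (1). For $i\neq j$ it adds at most $\eta d$ to $\varphi_i$, which gives (2). The shift has support exactly $A_j$, which gives (3). ∎

**Definition 3.2.** A *template* has $N$ vertices per side and parameters $P,T$. To each *index vector* $J=(J_0,\dots,J_{P-1})\in[T]^P$ it assigns a bipartite graph $H(J)$ and a vertex set $C(J)$. The edges of $H(J)$ are called *slots*. Each slot has a *step* $t\in\{0,\dots,P-1\}$ and a *guess* $I\in[T]$. We require:

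- **(T1)** The slots of step $t$ and their guesses depend only on $J_0,\dots,J_{t-1}$.
- **(T2)** A slot with $I\ne J_t$ has an endpoint in $C(J)$.

A slot is *special* if $I=J_t$. The template is *thin* if the slots with any given step and guess form a matching.

**Nested graphs:** Take templates with parameters $(N_r,P,T_r)$ for $r=1,\dots,k$, and constants $w$ and $\delta\le1/8$. Put $b_{k+1}=w$ and $b_r=N_rb_{r+1}$. A *block* of level $r$ has $b_r$ vertices per side and is generated as follows.

- A block of level $k+1$, or *leaf*, contains each of its $w^2$ possible edges independently with probability $\delta^2$.
- A block of level $r\le k$ draws a uniform index vector for the $r$-th template. It replaces each template vertex by a cloud of $b_{r+1}$ vertices. Between the two clouds of each slot it places an independent block of level $r+1$, called a *child*.

The input $G$ is one block of level 1, with $\nu=b_1$ vertices per side. The *address* of a leaf lists the steps $(t_1,\dots,t_k)$ of the slots above it. Edges arrive in lexicographic order of addresses, and in a fixed order within an address. A block is *special* if all slots above it are special.

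**Lemma 3.3.** *Suppose that $T_r\ge Tb_{r+1}$ for all $r$, and that the templates are thin or $k=1$. For any deterministic $k$-pass algorithm with $S\le4\nu\sqrt T$, the expected number of output edges in special leaves is at most $(\delta+O(T^{-1/4}))\nu$.*

We prove this in Section 5.2. It has the following consequence.

**Lemma 3.4.** *Fix $k\ge1$ and $\alpha\in(0,1)$. Suppose that for every $\delta>0$ there is a family of templates, one for each large $T$, such that:*

1. *$P$ is independent of $T$, $N=T^{O(\log\log T)}$, and the templates are thin unless $k=1$.*
2. *$\mu(H(J))\ge(1-\delta)N$ for every $J$.*
3. *In every nested graph built from $k$ of these templates, some set of at most $(\alpha+2\delta)\nu$ vertices covers all edges outside special leaves.*

*Then finding an $(\alpha+\epsilon)$-approximation with probability $\epsilon$ in $k$ passes requires $n^{1+\Omega(1/(\log\log n)^k)}$ bits. This remains true if we add a fixed set of edges, always covered by the set in (3), and give it to the algorithm for free.*

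*Proof.* Assume $\epsilon<1$ and take $\delta<\epsilon^2/(8(k+3))$. Choose the constant $w$ so that a leaf has a perfect matching with probability at least $1-\delta$.

Set $T_r=Tb_{r+1}$ for $r=k,\dots,1$. Then $\log b_1=O(\log T\,(\log\log T)^k)$. Thus we can take $T=n^{\Omega(1/(\log\log n)^k)}$ with $2b_1\le n$. Replace the outermost template by disjoint copies sharing one index vector, so that $n/4\le\nu\le n/2$, and pad with isolated vertices.

Suppose $S\le n\sqrt T$, and fix the algorithm's random bits. Any fixed additional edges can be built into the algorithm. By (2), the index vectors determine vertex-disjoint leaves that cover at least $(1-k\delta)\nu$ vertices per side. Hence $\mathbb E[\nu-\mu(G)]\le(k+1)\delta\nu$.

Let $Z$ be $\nu-\mu(G)$ plus the number of output edges in special leaves. Lemma 3.3 gives $\mathbb E Z\le(k+3)\delta\nu$ for large $n$. By Markov's inequality, $Z>\epsilon\nu/8$ has probability less than $\epsilon$. Otherwise, (3) bounds the approximation ratio by
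$$\frac{\alpha+2\delta+\epsilon/8}{1-\epsilon/8}<\alpha+\epsilon.\qquad∎$$

## 4 Warm-up: One Pass after a Maximal Matching

We first set up the walks and slots used for both theorems.

### 4.1 Walks and Links

Fix a large even integer $K$, and put $P=K^4$ and $\eta=1/(KP)$.

For $0\le t<P$, let $\Gamma_t$ be the automorphism group of the rooted binary tree of depth $P-t$. It consists of the bijections of $\{\pm1\}^{P-t}$ that preserve the length of the longest common prefix of any two strings, and it acts transitively. Apply Lemma 3.1 to the alphabet $\Gamma_t$ to obtain $\Xi_t$. We omit the subscript $t$ on $\lambda,B,\Phi$.

A vertex consists of a side, a *start* $a\in[K-1]$, and a *name*
$$(o,\gamma_0,\xi_0,\dots,\gamma_{P-1},\xi_{P-1}),\qquad o\in\{0,\dots,P-1\},\quad\gamma_t\in\Gamma_t,\quad\xi_t\in\Xi_t.$$
There are $T^{O(\log\log T)}$ names. Given $J$, put $\theta_t=\gamma_t\lambda_{J_t}(\xi_t)\in\Gamma_t$. Let $Z_P$ be the empty string, and define
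$$Z_t=\theta_t(+1,Z_{t+1}),\qquad z=(z_1,\dots,z_P)=Z_0.$$

The vertex stays at position $X_t=a$ for $t\le o$. At each time $t>o$, a left vertex moves by $z_t$ and a right vertex moves by $-z_t$. The walk stops on reaching $0$ or $K$.

The *stem* of a vertex at step $t$ consists of its side, its start, its delay $o$, and the coordinates $(\gamma_s,\xi_s)_{s<t}$. Its *future* is $(z_{t+1},\dots,z_P)$.

**Claim 4.1.** *The stem and $J_0,\dots,J_{t-1}$ determine $z_1,\dots,z_t$ and an element $g\in\Gamma_t$ such that the future equals $g(Z_t)$. For fixed $J$, the future is uniform over the vertices with a given stem.*

*Proof.* For $t=0$, take $g$ to be the identity. If the claim holds at $t$, then $g\theta_t$ is a tree automorphism. It maps $(+1,Z_{t+1})$ to $(z_{t+1},\tilde g(Z_{t+1}))$, where $z_{t+1}$ and $\tilde g$ depend only on $g\theta_t$. This proves the first statement by induction. The second holds because $\gamma_t$ is uniform and $\Gamma_t$ acts transitively. ∎

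Let $\sigma$ be a left stem and $\sigma'$ a right stem at step $t$, with automorphisms $g$ and $g'$. For $\psi\in\Gamma_t$ and $I\in[T]$, the *link* $(\sigma,\sigma',\psi,I)$ is the set of slots
$$(\sigma,\gamma,\xi,\text{rest})\;\sim\;(\sigma',\,g'^{-1}g\gamma,\,\Phi_{I,\rho}\xi,\,\text{rest}),\qquad\text{where }\rho(x)=(g\gamma)^{-1}\psi\,g\gamma\,x.$$
Here $(\gamma,\xi)$ are the coordinates of step $t$, and "rest" denotes all later coordinates. These slots have step $t$ and guess $I$.

The two endpoints of a slot determine its step and guess. Indeed, $t$ is the last step at which their $\xi$-coordinates differ, and Lemma 3.1(3) then gives $I$.

**Claim 4.2.** *A link is a perfect matching between the vertices with stem $\sigma$ and those with stem $\sigma'$. Its definition uses only $J_0,\dots,J_{t-1}$. If $I=J_t$, the right future is $\psi$ applied to the left future. If $I\ne J_t$ and $\xi\notin B_{J_t}$, the two futures are equal.*

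*Proof.* The map on $\gamma$ is a bijection, and for each $\gamma$ so is the map on $\xi$. Both endpoints have the same $Z_{t+1}$. Their futures are
$$g\gamma\,\lambda_{J_t}(\xi)\,(+1,Z_{t+1})\qquad\text{and}\qquad g\gamma\,\lambda_{J_t}(\Phi_{I,\rho}\xi)\,(+1,Z_{t+1}).$$
Now apply parts (1) and (2) of Lemma 3.1. ∎

Let $C(J)$ consist of the vertices with $X_P\ne0$ or with $\xi_t\in B_{J_t}$ for some $t$. A left and a right vertex are *compatible at $t$* if both delays are at most $t$ and $X_t+X'_t\ge K$. Given $J_0,\dots,J_{t-1}$, this depends only on their stems.

**Claim 4.3.**

1. *If two vertices are compatible at $t$ and have equal futures, they do not both end at $0$.*
2. *On either side, at most a $K^2/P$ fraction of the vertices with start $a$ have not stopped by time $P$. At most an $(a+2)/K$ fraction lie in $C(J)$.*

*Proof.* For (1), we are done if either vertex is at $K$. Otherwise both are moving, and their moves are opposite until one stops. If that one stops at $0$, the other is at $K$.

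For (2), let $D$ be the duration of the undelayed walk. As $P-o$ is uniform in $[P]$, we have $\Pr[D>P-o]\le\mathbb E[D]/P\le K^2/P$. The walk stops at $K$ with probability at most $a/K$. The sets $B_{J_t}$ contribute at most $P\eta=1/K$. ∎

Claims 4.2 and 4.3 show that **any union of links between compatible stems is a template**, provided that the links of step $t$ are chosen using only $J_0,\dots,J_{t-1}$.

### 4.2 The Lower Bound

Call $(o,z)$ the *type* of a vertex. For fixed $J$, all $P2^P$ types are equally frequent. The next claim follows the idea in [AJX26b] of pairing walks by their maxima, but allows unequal starts.

**Claim 4.4.** *Let the left start be $a$ and the right start be $a'$, with $\sqrt a+\sqrt{a'}\ge\sqrt{K+1}$. Then all but a $K^2/P$ fraction of the types can be matched so that each pair is compatible at some step.*

*Proof.* Let $Y$ and $Y'$ be the maxima of undelayed walks from $a$ and $a'$, run until they stop. For $x\in[K]$,
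$$\Pr[Y\ge x]+\Pr[Y'\ge K+1-x]=\min\Big(1,\frac ax\Big)+\min\Big(1,\frac{a'}{K+1-x}\Big)\ge1.$$
The inequality follows from Cauchy–Schwarz. Coupling the maxima in opposite quantile order therefore gives $Y+Y'\ge K$ almost surely.

Let $\tau$ and $\tau'$ be the times at which these maxima are first reached. Draw $t$ uniformly from $\{0,\dots,P-1\}$. Except with probability $(\mathbb E\tau+\mathbb E\tau')/P\le K^2/P$, we have $t\ge\max(\tau,\tau')$. In that case, delay the walks by $t-\tau$ and $t-\tau'$ and fill the unused symbols at random. This produces two types compatible at $t$.

Given a walk, each delay has probability at most $1/P$. So each type is produced with probability at most $1/(P2^P)$. After scaling by $P2^P$, this distribution is a fractional matching between types, of size at least $(1-K^2/P)P2^P$. The type graph is bipartite, so it has an integral matching at least as large. ∎

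**Proof of Theorem 2.** Let $L_1$ and $R_1$ contain all names with start $K/2$. Let $L_0$ and $R_0$ contain all names with start
$$a'=\big\lceil(\sqrt{K+1}-\sqrt{K/2})^2\big\rceil.$$
The two sides are $L_0\cup L_1$ and $R_0\cup R_1$, each of size $N$. Between $L_1$ and $R_0$, and between $L_0$ and $R_1$, include every link between compatible stems, for all $t$, $\psi$ and $I$.

Consider two types paired by Claim 4.4 and compatible at $t$. Pair the stems of these types arbitrarily; there are equally many on each side. Choose $\psi$ to send the left future to the right future. The links with this $\psi$ and guess $J_t$ perfectly match the vertices of the two types. Hence $\mu(H(J))\ge(1-K^2/P)N$.

By Claim 4.3,
$$|C(J)|\le\Big(\frac12+\frac{a'}K+\frac4K\Big)N.$$
As $K$ grows, the coefficient tends to $\frac12+(1-1/\sqrt2)^2=2-\sqrt2$.

Form the nested graph with $k=1$. By (T2), the clouds of $C(J)$ cover all edges outside special leaves.

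Finally, for each name, add a fixed perfect matching between its cloud in $L_1$ and its cloud in $R_1$. Call the union $M$. It is maximal, because no edge joins $L_0$ to $R_0$. The two template vertices with this name are compatible at step $o$ and have equal futures. By Claim 4.3, the clouds of $C(J)$ therefore cover $M$ as well.

Lemma 3.4 now gives the bound for algorithms that are handed $M$. If $M$ is placed first in the stream, a greedy first pass returns exactly $M$. ∎

## 5 The Multi-Pass Lower Bound

### 5.1 A Template with Few Uncovered Slots

**Lemma 5.1.** *For every large even $K$ and every large $T$, there is a thin template with $P=K^4$ and $N=T^{O(\log\log T)}$ such that, for every $J$:*

1. *$|C(J)|\le(1/2+5/K)N$.*
2. *At most $N/2$ slots have no endpoint in $C(J)$.*
3. *$\mu(H(J))\ge(1-3/K)N$.*

Put $h=K/2$. Each side contains every name with every start in $[h]$. The average start is $(h+1)/2$, so (1) follows from Claim 4.3.

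For $i\in[K-1]$, let $\ell(i)=\min(i,K-i)$. A vertex becomes *ready at height $a$* at time $o$. Once ready at height $i$, it continues until one of the following happens:

- It reaches $i+1$. If $i+1<K$, it becomes ready at that height at that moment.
- It reaches $i-\ell(i)$. It then *fails at height $i$* and is never ready again, although its walk may continue.

Ignoring the time limit, a vertex ready at height $i$ fails there with probability $1/(\ell(i)+1)$.

**Claim 5.2.** *Ignoring the time limit, the probability of ever being ready at height $i$ is $e_i=(\ell(i)+1)/K$. In particular, $e_i=e_{K-i}$.*

*Proof.* Failing at a height of at most $h$ means reaching $0$. Thus, for $i\le h$,
$$e_i=\frac1h\sum_{a=1}^i\frac ai=\frac{i+1}K.$$
For $i\ge h$, we have $e_{i+1}=e_i\cdot\frac{K-i}{K-i+1}$, and the formula follows by induction. ∎

**The slots:** For each $t$ and $i$, consider the left stems that become ready at height $i$ at time $t$, and the right stems that become ready at height $K-i$ at time $t$. Pair as many as possible, one to one, by a fixed rule. Paired stems are compatible, and the pairing uses only $J_0,\dots,J_{t-1}$.

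For each pair and each guess $I$, include the link with the following map $\psi$:

> Negate the symbols up to and including the first time their partial sum reaches $+1$ or $-\ell(i)$. Leave all later symbols unchanged.

Whether a symbol is negated depends only on earlier symbols, so $\psi\in\Gamma_t$. A stem is paired at most once per step, so the template is thin.

**Claim 5.3.** *Let $m_iN$ be the number of special slots, over all steps, whose left endpoint becomes ready at height $i$ at the slot's step. Then $e_i-K^2/P\le m_i\le e_i$.*

*Proof.* Let $r_{t,i}$ be the fraction of one side that becomes ready at height $i$ at time $t$. It is the same on both sides. Summing over the uniform delay gives
$$r_{t,i}=\tfrac1P\Pr[\text{ready at height $i$ within $t$ moves}].$$
If $D$ is the duration of the walk, it follows that $0\le e_i/P-r_{t,i}\le\Pr[D>t]/P$. We have $m_i=\sum_t\min(r_{t,i},r_{t,K-i})$. Now use $e_i=e_{K-i}$ and $\sum_t\Pr[D>t]\le K^2$. ∎

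**Proof of Lemma 5.1.** It remains to prove (2) and (3). Consider a special slot at heights $(i,K-i)$, and write $\ell=\ell(i)$. By Claim 4.2, its endpoints make identical moves until their displacement is $+1$ or $-\ell$. Afterwards their strings agree. There are three cases.

- The slot is *cancelled* if the displacement reaches $+1$ first. The positions then sum to $K+2$ and the remaining futures are equal. By Claim 4.3, the slot is covered.
- The slot is *committed* if the displacement reaches $-\ell$ first. Both endpoints fail, one at position $0$ and the other at position $K-2\ell$.
- The slot is *undecided* if neither happens by time $P$. Both endpoints are then in $C(J)$.

By (T2), an uncovered slot is special. It must therefore be committed, and its higher endpoint must go on to reach $0$. Futures are uniform within each link, so this happens for at most a $\frac1{\ell+1}\cdot\frac{2\ell}K$ fraction of these slots. Since $\sum_i\ell(i)=h^2$, the number of uncovered slots is at most
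$$N\sum_{i=1}^{K-1}e_i\,\frac1{\ell(i)+1}\cdot\frac{2\ell(i)}K=\frac{2N}{K^2}\sum_{i=1}^{K-1}\ell(i)=\frac N2.$$
This proves (2).

A vertex fails at most once, and the special slots of one step form a matching. Hence the committed slots form a matching.

A left vertex lies in at most one undecided slot, and in that case its walk has not stopped. So there are at most $(K^2/P)N$ undecided slots. By Claim 5.3, the number of committed slots divided by $N$ is at least
$$\sum_{i=1}^{K-1}\frac{m_i}{\ell(i)+1}-\frac{K^2}P\ \ge\ \frac{K-1}K-\frac{K^3}P-\frac{K^2}P\ \ge\ 1-\frac3K.$$
This proves (3). ∎

### 5.2 Each Pass Reveals One Level

We now prove Lemma 3.3. The proof is a pointer-jumping argument in the spirit of [NW93]. It treats one address at a time.

**The parties:** Fix an address $(t_1,\dots,t_k)$. The level-1 block is *in scope*. A child of a level-$r$ block in scope is in scope if its slot has step $t_r$. For a level-$r$ block $f$ in scope with $r\le k$, let $J^f$ denote entry $t_r$ of its index vector.

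Split the randomness as follows.

- $\mathcal R$ contains, for every level-$r$ block in scope with $r\le k$, its index entries before $t_r$ and the full contents of its children with step below $t_r$.
- For $r\le k$, $U_r$ contains, for every level-$r$ block in scope, its remaining index entries and the full contents of its children with step above $t_r$.
- $U_{k+1}$ contains the edges of the leaves in scope.

Condition on $\mathcal R$. By (T1), this determines the blocks in scope and all edges with earlier addresses. The variables $U_1,\dots,U_{k+1}$ are then independent. The rest of the stream consists of segments determined by $U_{k+1},U_k,\dots,U_1$, in this order.

The algorithm thus gives a protocol in which parties $k+1,k,\dots,1$ speak in this order in every pass. Each party posts the memory state at the end of its segment.

Given any prefix of the transcript, the $U_r$ remain independent. After party $r$ has spoken $j$ times, let $\pi_r^j$ be the conditional law of $U_r$. It is the prior conditioned on producing those $j$ messages from the recorded incoming states. For $j\le k$,
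$$\mathbb E\,\mathrm{KL}(\pi_r^j\,\|\,\pi_r^0)\le kS.\tag{1}$$
Indeed, once the other inputs are fixed, the left side is the entropy of party $r$'s first $j$ messages.

**The weights:** We give each block in scope a weight in $[0,1]$.

For a block $f$ of level $r\le k$, let $d_f$ be the total variation distance between the law of $J^f$ under $\pi_r^{r-1}$ and the uniform distribution. The level-1 block has weight $0$.

Call a pair in a leaf *exposed* if it is an edge with probability greater than $\delta$ under $\pi_{k+1}^k$. For a leaf $f$ with $x_f$ exposed pairs, let $d_f=\min(1,x_f/w)$.

The weights of level $r$ are determined once party $r$ has spoken $r-1$ times.

**Claim 5.4.** *At each level, $\mathbb E\sum_fd_f^2\le kS/\delta$. For the leaves, moreover, $\mathbb E\sum_fx_f\le kS/\delta$.*

*Proof.* The variables $J^f$ of one level are independent under the prior. For levels up to $k$, apply (1), superadditivity and Pinsker's inequality.

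The edges in the leaves are also independent under the prior. An exposed pair with posterior probability $x>\delta$ contributes divergence at least $x\ln(x/\delta^2)-x\ge\delta$, as $\delta\le1/8$. This proves the second bound. The first bound for leaves follows from $d_f^2\le x_f$. ∎

Let $A_r$ be the set of special level-$r$ blocks in scope. It is determined by $U_1,\dots,U_{r-1}$. Define
$$\Delta_r=\frac{b_r}{\nu}\,\mathbb E\sum_{f\in A_r}d_f.$$

**Claim 5.5.** *Under the hypotheses of Lemma 3.3, $\Delta_{k+1}=O(T^{-1/4})$.*

*Proof.* First suppose the templates are thin. Then $|A_r|\le\nu/b_r$, and $\Delta_1=0$.

Fix $r\le k$. Condition on $U_1,\dots,U_{r-1}$ and on the transcript up to the $r$-th message of party $r+1$. This fixes $A_r$ and all weights of levels $r$ and $r+1$. Party $r$ has spoken only $r-1$ times at this point, so $U_r$ has law $\pi_r^{r-1}$.

For $f\in A_r$, let $s_f(I)$ be the total weight of its children in scope with guess $I$. Thinness gives $0\le s_f(I)\le N_r$. Therefore
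$$\mathbb E[s_f(J^f)]\le\frac1{T_r}\sum_Is_f(I)+N_rd_f.$$

The blocks of $A_r$ have at most $\nu T_r/b_{r+1}$ children in scope. Sum over $f\in A_r$ and take expectations. Cauchy–Schwarz and Claim 5.4 give
$$\Delta_{r+1}\le\Delta_r+\frac{b_{r+1}}{\nu T_r}\sqrt{\frac{\nu T_r}{b_{r+1}}\cdot\frac{kS}\delta}\le\Delta_r+\sqrt{\frac{kS}{\delta\nu T}}.$$
Since $S\le4\nu\sqrt T$, each increment is $O(T^{-1/4})$.

If $k=1$, thinness is not needed. When the leaf weights are determined, party 1 has not spoken. Each leaf in scope is then special with probability $1/T_1$. Claim 5.4 gives $\Delta_2\le S/(\delta\nu T_1)=O(T^{-1/2})$. ∎

**Proof of Lemma 3.3.** The output contains at most $\min(w,x_f)=wd_f$ exposed pairs from a leaf $f$. For one address, the expected number of exposed output pairs in special leaves is therefore at most $\nu\Delta_{k+1}$. There are $P^k=O(1)$ addresses, so the total is $O(T^{-1/4})\nu$.

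To count the other pairs, condition on all index vectors and on the memory states at all boundaries between addresses, in all passes. This fixes the output and the exposed pairs. The edge sets of different addresses remain independent, and each has the law $\pi_{k+1}^k$ defined for its address.

A pair belongs to at most one leaf. If it is not exposed, it is an edge with conditional probability at most $\delta$. The output has at most $\nu$ pairs, so unexposed pairs contribute at most $\delta\nu$ edges in expectation. ∎

### 5.3 Putting It Together

**Proof of Theorem 1.** Given $\delta$, use the templates of Lemma 5.1 with $K\ge5/\delta$. They satisfy conditions (1) and (2) of Lemma 3.4.

For condition (3), define a cover of each block recursively. The cover of a leaf is empty. For any other block, take the clouds of $C(J)$, together with the covers of the children in slots that have no endpoint in $C(J)$.

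If an edge avoids the resulting cover, then every slot above it avoids the corresponding set $C(J)$. By (T2), the edge lies in a special leaf.

Let $\alpha_rb_r$ be the largest possible size of the cover of a level-$r$ block. Then $\alpha_{k+1}=0$, and parts (1) and (2) of Lemma 5.1 give
$$\alpha_r\le\tfrac12+\delta+\tfrac12\alpha_{r+1}.$$
Hence $\alpha_1\le1-2^{-k}+2\delta$. Lemma 3.4 with $\alpha=1-2^{-k}$ completes the proof. ∎
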